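\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dlog}{\,d\log}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\title[Automorphic functions for arbitrary linear algebraic groups]{Automorphic functions for arbitrary linear algebraic groups and nilpotent extensions of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

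\begin{document}
\begin{abstract}
We decompose the space of automorphic functions on an arbitrary linear algebraic group over a global function field, in any characteristic. It is a direct sum of representations induced from Jacobi groups. On each Jacobi group, the cuspidal functions of a given level are exactly the Hecke-finite ones, and they form a finite-dimensional space. As a consequence, we describe all irreducible subrepresentations and prove that the discrete spectrum has finite multiplicities. This completes the orbit decomposition of Braverman--Kazhdan--Polishchuk and Wong for all reductive groups over nilpotent extensions of curves of any length. In that setting we also show that Hecke-finite functions are cuspidal, and that they form a finite-dimensional space modulo submodules supported far out in the cusp.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
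Let $\overline C$ be a smooth projective curve over a finite field of characteristic $p$, with function field $E$ and ring of adeles $\A$. The theory of automorphic forms on a semisimple group over $E$ starts from three finiteness theorems. Cusp forms of a given level form a finite-dimensional space \cite{Ha}. They are exactly the compactly supported Hecke-finite functions \cite[Proposition 8.23]{La}. The discrete spectrum has finite multiplicities \cite{MW}.

Braverman and Kazhdan \cite{BK} proposed to study Hecke operators for a curve over a non-archimedean local field by reducing the curve modulo powers of the maximal ideal. This leads to automorphic functions for a \emph{nilpotent extension} $C$ of $\overline C$, that is, a Noetherian scheme without embedded points whose reduced subscheme is $\overline C$. Let $F_C$ be its local ring at the generic point and $\A_C$ its ring of adeles. For a split reductive group $G$, the group $G(F_C)$ is an extension of $G(E)$ by a nilpotent group, and the classical theory does not apply to it.

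For square-zero extensions, Braverman, Kazhdan and Polishchuk \cite{BKP} split the automorphic functions according to coadjoint orbits and analyzed the summands for $\mathrm{PGL}_2$. Wong \cite{W} analyzed several families of orbits in higher rank, which suffice for $\mathrm{PGL}_3$ when $p>3$. Here we treat all groups, all orbits, all lengths and all characteristics. To do so we work with arbitrary linear algebraic groups over $E$.

\subsection{Main conjectures and results}
By a \emph{group} we mean a smooth affine $E$-group, possibly disconnected. For a group $H$, let $\cS(H)$ be the space of locally constant compactly supported functions on $H(E)\backslash H(\A)$. A function fixed by a compact open subgroup $K$ is \emph{Hecke-finite} if it generates a finite-dimensional module over the Hecke algebra of $K$. We use the same terms for $G(F_C)\backslash G(\A_C)$. A function on that space is \emph{cuspidal} if its constant terms along all proper standard parabolic subgroups vanish.

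\begin{conj}[\cite{BK,BKP}, as formulated in \cite{W}]\label{conj}
An unramified compactly supported function on $G(F_C)\backslash G(\A_C)$ is cuspidal if and only if it is Hecke-finite. If $G$ is semisimple, the unramified Hecke-finite functions form a finite-dimensional space.
\end{conj}

We show that every $\cS(H)$ is induced from pieces on which both assertions hold at every level.

\begin{defn}\label{datum}
A \emph{datum} $\delta=(J,N,\eta)$ consists of a group $J$, a split unipotent normal subgroup $N$, and a $J(\A)$-invariant character $\eta$ of $N(\A)$ that is a phase. (A phase is the evaluation of a Brauer class, see Section \ref{phases}. In particular $\eta$ is trivial on $N(E)$.)

Let $U$ be the largest split unipotent normal subgroup of $J$. We call $\delta$ a \emph{Jacobi datum} if $W=U/N$ is a vector group and, for every place $v$, the pairing $\eta([x,y])$ on $W(E_v)$ has compact radical.
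\end{defn}

Let $\cS(\delta)\subset\cS(J)$ be the subspace defined by $f(ng)=\eta(n)f(g)$ for $n\in N(\A)$. For a cocharacter $\lambda$ of $J$ over $E$, let $U_J(\lambda)$ be the unipotent subgroup that it contracts, and put
$$CT_\lambda f(g)=\int_{U_J(\lambda)(E)\backslash U_J(\lambda)(\A)}f(ug)\,du.$$
Let $\cS_{cusp}(\delta)$ be the common kernel in $\cS(\delta)$ of the $CT_\lambda$ with $\lambda$ nontrivial. We write $\ind$ for unnormalized compact induction.

\begin{thm}\label{main}
Let $H$ be any group over $E$.
\begin{enumerate}
\item There is a countable family $\Delta$ of Jacobi data $(J,N,\eta)$, with $J(\A)$ a closed subgroup of $H(\A)$ and $J(E)=J(\A)\cap H(E)$, such that the Fourier coefficients
$$f_\delta(h)=\int_{N(E)\backslash N(\A)}f(nh)\eta(n)^{-1}dn$$
define an isomorphism
$$\cS(H)\simeq\bigoplus_{\delta\in\Delta}\ind_{J(\A)}^{H(\A)}\cS(\delta),\qquad\text{with inverse}\quad f(h)=\sum_{\delta\in\Delta}\ \sum_{\gamma\in J(E)\backslash H(E)}f_\delta(\gamma h).$$
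\item For every Jacobi datum $\delta$ and compact open $K\subset J(\A)$, the space $\cS_{cusp}(\delta)^K$ is finite-dimensional. It is the set of Hecke-finite elements of $\cS(\delta)^K$.
\item The sum of all irreducible subrepresentations of $\cS(H)$ is $\bigoplus_\delta\ind\cS_{cusp}(\delta)$. It is a direct summand of $\cS(H)$. Its irreducible constituents are the representations $\ind\tau$ with $\tau\subset\cS_{cusp}(\delta)$ irreducible.
\item Every irreducible smooth representation occurs with finite multiplicity as a subrepresentation of $\cS(H)$. Every irreducible unitary representation occurs with finite multiplicity in $L^2(H(E)\backslash H(\A))$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thick}
Let $G$ be a connected split reductive group over $\mathbb Z$, let $C$ be any nilpotent extension of $\overline C$, and let $K\subset G(\A_C)$ be compact open.
\begin{enumerate}
\item Theorem \ref{main} applies to $G(F_C)\backslash G(\A_C)$.
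\item Every Hecke-finite function is cuspidal.
\item The Hecke-finite functions of level $K$ form a semisimple direct summand $\cS_{HF}^K$ of the Hecke module of compactly supported functions. For every finite set $\Sigma\subset G(F_C)\backslash G(\A_C)/K$, the largest submodule of $\cS_{HF}^K$ vanishing on $\Sigma$ has finite codimension.
\end{enumerate}
\end{thm}

In the unramified case, with $G$ semisimple, $\Sigma$ can be the set of all bundles whose reduction to $\overline C$ is semistable, or satisfies any given Harder--Narasimhan bound. Part (2) was proved for square-zero extensions in \cite{BKP} when $G=\mathrm{PGL}_2$, and in \cite{W} when $G=\mathrm{PGL}_3$ and $p>3$.

\begin{rem}
We do not prove the remaining assertions of Conjecture \ref{conj}. Induction preserves irreducibility here, but it need not preserve admissibility. For $H=\Gm\ltimes\Ga$, the only irreducible subrepresentation of $\cS(H)$ is induced from a character of $\A$, and it is not admissible. Thus finite multiplicity cannot be improved to admissibility in Theorem \ref{main}. The family $\Delta$ depends on choices, but the subspace in part (3) does not.
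\end{rem}

\subsection{Iterated orbit decomposition}
We expand functions along an abelian normal subgroup, pass to the stabilizer of a character, and repeat. For a square-zero extension one can take the orbit decomposition of \cite{BKP} as the first step, and further steps appear in the global Mackey theory of \cite[Section 3]{W}. The method goes back to Mackey \cite{Ma}. In characteristic zero it was used by Moore \cite{Mo1} for automorphic forms on unipotent groups, and by Duflo \cite{Du} for algebraic groups over local fields. Boyarchenko \cite{Bo} used a version for unipotent groups over finite fields.

Three difficulties arise over $E$. Fix $z\in E\setminus E^p$, and let $\psi$ be the character of $\A/E$ given by the residues of $a\dlog z$.
\begin{enumerate}
\item Stabilizers need not be algebraic subgroups. If $h\in\Ga$ acts on $\Ga^2$ by $(x,y)\mapsto(x+hy^p,y)$, then $h$ fixes $\psi(x)$ exactly when $h\dlog z$ is exact. These $h$ form a Zariski dense subgroup of infinite index. We prove that all the characters that occur are evaluations of Brauer classes. It follows that their stabilizers become algebraic after Weil restriction along Frobenius, as in Kato's relative perfection \cite{Ka}.
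\item Weil restriction increases dimension, so induction on dimension is not available. We use instead the dimension of the geometric reductive quotient and the length of a $p$-central series.
\item The Heisenberg groups reached at the end can be degenerate. For example, $\psi(x^py-xy^p)$ has an infinite compact radical on $E_v$. This is the reason for the form of Definition \ref{datum}.
\end{enumerate}

\subsection{Summary of the results on Jacobi data}
To a Jacobi datum we attach a product $R$ of isotropic simply connected groups over finite extensions of $E$. Along $R$, every function in $\cS(\delta)$ is a sum of products of a theta function and a classical automorphic function on a finite central cover of $R(\A)$. This expansion respects constant terms (Proposition \ref{theta}). For the usual Jacobi groups it is the familiar theta decomposition, see \cite{Ik}. Apart from a split central torus, the remaining directions of $J$ are compact, by Conrad's finiteness theorems \cite{Co}. If there is a split central torus, $\cS(\delta)$ has no irreducible subrepresentation. The case of a Heisenberg group extended by $\Gm$ is studied in \cite[Section 6.3]{W}.

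\subsection{Organization of the paper}
Section \ref{setup} fixes conventions and realizes $G(F_C)$ as the points of a group over $E$. Section \ref{phases} studies phases. Section \ref{orbit} constructs the decomposition, and Section \ref{jacobi} treats Jacobi data. Section \ref{proofs} completes the proofs of the main theorems.

\section{Algebraic groups and nilpotent extensions}\label{setup}
\subsection{Regular maps}
Let $L$ be $E$, a completion $E_v$, or $\A$. Every $a\in L$ has a unique expansion $a=\sum_{i=0}^{p-1}a_i^pz^i$. For an affine $E$-scheme $X$ of finite type, let $X^{[1]}$ be the scheme obtained by substituting this expansion for each coordinate. Formally, it is the Weil restriction of $X$ to $E^p$, viewed over $E$ through $E\simeq E^p$. The natural morphism $X^{[1]}\to X$ is a homeomorphism on $L$-points, and every function on $X$ pulls back to one of the form $\sum g_i^pz^i$. Iterating gives $X^{[m]}$.

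A \emph{regular map} $X\to Y$ is a map on points induced by a morphism $X^{[m]}\to Y$. Regular maps can be composed. If $J$ is a group, so is $J^{[m]}$, and $J^{[m]}\to J$ is surjective with unipotent kernel. The operation preserves exact sequences of groups, vector groups and split unipotent groups \cite[A.5]{CGP}. We freely replace $J$ by $J^{[m]}$. A \emph{regular subgroup} of $J$ is a smooth closed subgroup of some $J^{[m]}$.

\begin{lem}\label{locus}
The zero locus of a regular map from $X$ to an affine space is the set of points of a geometrically reduced closed subscheme $Z\subset X^{[m]}$. Suppose that $X$ is a group.
\begin{enumerate}
\item If every $Z(E_v)$ is a subgroup, then $Z$ is a regular subgroup.
\item If $X_0\subset X^{[m]}$ is a smooth subgroup and every $Z(E_v)$ is a coset $X_0(E_v)h_v$, then $Z$ is an $X_0$-torsor. In particular, if every $Z(E_v)$ is one point, then $Z$ is a rational point.
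\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be the closure of the separable points of the zero scheme. It is geometrically reduced and has the same points as the zero scheme in every separable extension of $E$ \cite[Lemma C.4.1]{CGP}. Each finite separable extension embeds in some $E_v$. So the local points, taken over all $v$, are Zariski dense in any product of geometrically reduced schemes. The required identities can therefore be checked on local points.
\end{proof}

\subsection{Groups}\label{groups}
We use the following facts from \cite[Appendix B]{CGP}. Split unipotent groups are affine spaces as varieties, and their torsors over affine schemes are trivial. A split commutative group killed by $p$ is a vector group. A connected unipotent group is \emph{wound} if it contains no $\Ga$. Every connected unipotent group has a largest split subgroup, which is normal with wound quotient. Its formation commutes with separable extensions. Tori act trivially on wound groups. Morphisms from affine spaces to wound groups are constant, so a unipotent group generated by images of affine spaces passing through $1$ is split. Also, a connected unipotent group is wound if and only if its $E_v$-points are compact \cite[VI.1]{Oe}.

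For the split unipotent groups $U_J(\lambda)$ we refer to \cite[2.1]{CGP}. From \cite[Theorems 1.3.1, 1.3.3 and A.5.5]{Co} we need the following, for any group $J$.
\begin{enumerate}
\item[(C1)] For each place $v$, the space $J(E)\backslash J(\A)/J(E_v)$ is quasi-compact.
\item[(C2)] The kernel of $H^1(E,J)\to\prod_vH^1(E_v,J)$ is finite.
\item[(C3)] If $J$ is connected and contains no $\Gm$, then $J(E)\backslash J(\A)$ is compact.
\end{enumerate}
The image of a homomorphism of groups on $E_v$-points is closed \cite[Appendix]{BZ}. By the product formula, right Haar measure descends to $J(E)\backslash J(\A)$, so $\cS(J)$ has an invariant inner product.

\subsection{Nilpotent extensions}
The following is a form of the Greenberg transform of Bertapelle and Suzuki \cite{BS}. When $F_C$ contains a field, it is Weil restriction.

\begin{prop}\label{greenberg}
There are a group $H$ over $E$ and a topological isomorphism $H(\A)\simeq G(\A_C)$ taking $H(E)$ onto $G(F_C)$.
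\end{prop}
\begin{proof}
For $L$ as above, let $L_C$ be the corresponding ring for $C$. It is flat over $F_C$, and $L_C\otimes_{F_C}E=L$. Choose a composition series $F_C=I_1\supset\dots\supset I_{d+1}=0$, generators $\epsilon_j$ of $I_j/I_{j+1}$, and a lift $\tilde z$ of $z$. For a large power $q$ of $p$, the element $[a]=\tilde a^q$ does not depend on the lift $\tilde a$ of $a\in L$. Define a lift of $a=\sum_{i<q}a_i^qz^i$ by $\sigma(a)=\sum[a_i]\tilde z^i$. Then $(b_j)\mapsto\sum\sigma(b_j)\epsilon_j$ is a homeomorphism $L^d\to L_C$.

The ring operations are regular in these coordinates. Indeed, let $\cR$ be the ring of regular functions on an affine space, and let $\tilde\cR$ be the $F_C$-span of the functions $[u]$, $u\in\cR$. This is a ring. We have
$$[u+u']=(\sigma(u)+\sigma(u'))^q\equiv[u]+[u']\pmod{p\tilde\cR},\qquad\sigma(c)[u]=\sigma(cu^q)\quad(c\in E).$$
Hence $\tilde\cR=\sigma(\cR)+I_2\tilde\cR$, and by iteration $\tilde\cR=\sum\sigma(\cR)\epsilon_j$, as required.

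By Lemma \ref{locus}, $G(L_C)=X(L)$ for a geometrically reduced affine scheme $X$ with a regular group law. By the density of local points, the regular functions on $X$ form a geometrically reduced Hopf algebra. The coordinates of $X$ lie in a finitely generated Hopf subalgebra, which defines a group $H'$. We obtain a regular homomorphism $i:X\to H'$ and a morphism $j:H'\to X$ with $ji=\mathrm{id}$. Take $H$ to be the regular subgroup of $H'$ on which $ij=\mathrm{id}$.
\end{proof}

\section{Phases}\label{phases}
\subsection{Definition and normal form}
Let $X$ be a smooth affine $E$-scheme. A \emph{phase} on $X$ is a family of functions
$$\theta_v(x)=\exp(2\pi i\operatorname{inv}_v\alpha(x)),\qquad x\in X(E_v),$$
where $\alpha\in\Br(X^{[m]})$ has $p$-power order. These functions are locally constant, and trivial on integral points for almost all $v$. Their product $\theta$ on $X(\A)$ equals $1$ on $X(E)$ \cite[Chapter 13]{CS}. If $X$ has a rational base point, we normalize $\alpha$ to vanish there. Then $\theta$ determines the $\theta_v$. Phases are stable under products and under pullback by regular maps.

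Let $\Omega^1$ be the sheaf of absolute differentials, $Z^1$ the subsheaf of closed forms, and $\mathcal C$ the Cartier operator. The exact sequence of \'etale sheaves
$$0\to\Gm\xrightarrow{p}\Gm\xrightarrow{d\log}Z^1\xrightarrow{1-\mathcal C}\Omega^1\to0$$
of \cite[III.4.14]{Mi} shows that $\Br(X)$ is $p$-divisible. It also gives a functorial surjection $\partial:\Omega^1(X)\to\Br(X)[p]$ which kills exact forms and the forms $(g^p-g)\dlog z$. The phase of $\partial(g\dlog z)$ is $\psi\circ g$, where $\psi=\prod\psi_v$ is a character of $\A/E$ with all $\psi_v$ nontrivial.

Call a polynomial in $y_1,\dots,y_d$ \emph{reduced} if it involves no monomial $y^{pk}$, $k\in\mathbb N^d$. In particular its constant term is zero. If $a=\sum a_i^pz^i$, then
\begin{equation}\label{reduce}
\partial(ay^{pk}\dlog z)=\partial(a_0y^k\dlog z),
\end{equation}
since the terms with $i\ne0$ are exact. Repeated use of \eqref{reduce} turns any polynomial without constant term into a reduced one with the same phase.

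\begin{lem}\label{unique}
If $w\in E_v[y_1,\dots,y_d]$ is reduced and $\psi_v\circ w=1$, then $w=0$.
\end{lem}
\begin{proof}
Suppose $w$ has degree $n\ge1$, with leading form $w_n$. Some partial derivative of $w_n$, say the first, is nonzero at some point $a$. Write
$$w(ta+ue_1)-w(ta)=\sum_{j\ge1}c_j(t)u^j.$$
Then $\deg c_j\le n-j$ and $\deg c_1=n-1$. Take $u=u_0/c_1(t)$ with $\psi_v(u_0)\neq1$. As $|t|\to\infty$, the $j$-th term is $O(|t|^{n(1-j)})$. So the sum tends to $u_0$, a contradiction.
\end{proof}

\begin{lem}\label{normal}
Let $Y$ be an affine space and $\theta$ a phase on $X\times Y$, with $\theta_v^p=1$ and $\theta_v(x,0)=1$ for all $v$ and $x$. After replacing $X$ and $Y$ by suitable $X^{[a]}$ and $Y^{[b]}$, we have $\theta=\psi\circ w$ for a reduced polynomial $w$ on $Y$ with coefficients in $\cO(X)$.
\end{lem}
\begin{proof}
Represent $\theta$ by a class $\alpha$ that vanishes on $X\times0$ and is killed by $p^r$. After one Weil restriction, every differential form becomes a multiple of $d\log z$. So $p^{r-1}\alpha=\partial(w\dlog z)$, and we may assume $w(x,0)=0$. After further restrictions of $X$, formula \eqref{reduce} makes $w$ reduced. If $r=1$ we are done. If $r>1$, the phase of $p^{r-1}\alpha$ is trivial. Then $w=0$, by Lemma \ref{unique} and the density of local points of $X$. We conclude by induction on $r$.
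\end{proof}

\subsection{Characters and coboundaries}
\begin{prop}\label{linear}
Let $Y$ be a vector group and $\theta$ a phase on $X\times Y$ such that every $\theta_v(x,\cdot)$ is a character. Then, for some identification $Y^{[b]}=\Ga^d$, there is a regular map $c:X\to\Ga^d$ with $\theta_v(x,y)=\psi_v(\sum c_i(x)y_i)$.
\end{prop}
\begin{proof}
Lemma \ref{normal} applies. Each character of $E_v^d$ is $\psi_v\circ\ell$ for a linear form $\ell$. By Lemma \ref{unique}, $w(x,\cdot)$ is therefore linear for every local point $x$.
\end{proof}

\begin{prop}\label{coboundary}
Let $Y$ be a vector group and $\vartheta:Y(\A)\to U(1)$ a continuous function equal to $1$ on $Y(E)$. If $e(x,y)=\vartheta(x+y)\vartheta(x)^{-1}\vartheta(y)^{-1}$ is a phase, then so is $\vartheta$.
\end{prop}
\begin{proof}
We have
\begin{equation}\label{power}
\vartheta(x)^{-p}=\prod_{i=1}^{p-1}e(x,ix).
\end{equation}
Phases have $p$-th roots that are phases, so we may assume $\vartheta^p=1$. By Lemma \ref{normal} we may then assume $e=\psi\circ w$ with $w$ reduced. Up to a phase, $\vartheta$ is the product of its restrictions to the coordinate axes. So let $Y=\Ga$ and $w\in E[x,y]$. If $w=0$, then $\vartheta$ is a character of $\A/E$, and hence a phase. Otherwise we will lower $n=\deg w$ by multiplying $\vartheta$ by a phase killed by $p$.

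By Lemma \ref{unique}, $w$ is symmetric and $w(x,0)=0$. Apply the same lemma to the reduced form of the cocycle identity for $e$. In degree $n$ it gives
$$w_n(y,t)-w_n(x+y,t)+w_n(x,y+t)-w_n(x,y)\in E[x^p,y^p,t^p].$$
Differentiating in $t$ at $t=0$, we find
$$\partial w_n/\partial y=c\big((x+y)^{n-1}-y^{n-1}\big)$$
for some $c\in E$. The symmetric formula holds for $\partial w_n/\partial x$. A reduced polynomial is determined by its partial derivatives, so $c\neq0$. There are three cases.

If $p\nmid n$, then $w_n=\frac cn((x+y)^n-x^n-y^n)$, and we divide $\vartheta$ by $\psi(cx^n/n)$.

If $p\mid n$ and $n>p$, then $x^{n-p}y^{p-1}$ occurs in $\partial w_n/\partial y$ with coefficient $c\binom{n-1}{p-1}=c$. This is impossible for a derivative in $y$.

If $n=p$, then $w_p=cP$ with $P=((x+y)^p-x^p-y^p)/p$. We have $\sum_{i=1}^{p-1}P(x,ix)=-x^p$, and $w$ has no linear terms. Writing $c=\sum c_i^pz^i$, we deduce $c_0=0$ from \eqref{reduce}, \eqref{power} and Lemma \ref{unique}. Thus $c\dlog z=dh$ for some $h\in E$. The coboundary of $\partial(hx^{p-1}dx)$ is $\partial(h\,dP)=-\partial(cP\dlog z)$. So we multiply $\vartheta$ by the phase of $\partial(hx^{p-1}dx)$.
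\end{proof}

\section{The iterated orbit decomposition}\label{orbit}
\subsection{One step}
We first recall the form of Mackey theory that we use; compare \cite[Section 3]{BKP} and \cite[Section 3]{W}.

\begin{lem}\label{mackey}
Let $\cG$ be a second countable, totally disconnected, locally compact group. Let $\mathcal N$ be a closed abelian normal subgroup that is a union of compact subgroups, and $\xi$ a character of $\mathcal N$ with stabilizer $\cG_\xi$. Let $\rho$ be a smooth representation of $\cG_\xi$ on which $\mathcal N$ acts by $\xi$. Then the subrepresentations of $\ind_{\cG_\xi}^\cG\rho$ are exactly those induced from subrepresentations of $\rho$. Its $(\mathcal N,\xi')$-coinvariants equal $\rho$ for $\xi'=\xi$, and vanish for $\xi'$ outside the orbit of $\xi$.
\end{lem}
\begin{proof}
The induced representation is the space of compactly supported sections of an equivariant sheaf on $\cG_\xi\backslash\cG$ with stalk $\rho$. The Hecke algebra of $\mathcal N$ is the algebra of locally constant compactly supported functions on the dual group $\widehat{\mathcal N}$. It acts through the continuous injection $\cG_\xi\backslash\cG\to\widehat{\mathcal N}$, which is an embedding on compact sets. So the coinvariants are the stalks, and every subrepresentation is stable under multiplication by locally constant functions. Now use the equivalence between equivariant sheaves and their stalks \cite[1.14, 2.23]{BZ}.
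\end{proof}

Let $\delta=(J,N,\eta)$ be a datum. Call a normal subgroup $N'\supset N$ of $J$ \emph{isotropic} if $N'/N$ is a vector group and $\eta$ kills the commutators of $N'(\A)$. Then $N'(\A)/N'(E)\ker\eta$ is a compact abelian group. Let $\Xi$ be the countable set of its characters that extend $\eta$. We write $\xi^h(n)=\xi(hnh^{-1})$.

\begin{prop}\label{step}
Let $N'$ be isotropic.
\begin{enumerate}
\item Each $\xi\in\Xi$ is a phase, and its stabilizer is a regular subgroup $J_\xi$. Thus $\delta_\xi=(J_\xi,N',\xi)$ is a datum.
\item Each $J(\A)$-orbit of characters meets $\Xi$ in finitely many $J(E)$-orbits.
\item Fourier expansion along $N'$ gives $\cS(\delta)\simeq\bigoplus_{\xi\in\Xi/J(E)}\ind_{J_\xi(\A)}^{J(\A)}\cS(\delta_\xi)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $Y=N'/N$, and choose a section $s:Y\to N'$ of schemes with $s(0)=1$. The coboundary of $\xi\circ s$ is the phase $\eta(s(x+y)s(y)^{-1}s(x)^{-1})$. By Proposition \ref{coboundary}, $\xi\circ s$ is a phase, and hence so is $\xi$. Now $\xi^h/\xi$ is a phase on $J\times Y$ which is a character in the second variable. By Proposition \ref{linear} it is given by a regular map $c:J\to\Ga^d$. Apply Lemma \ref{locus}(1) to the zero locus of $c$.

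(2) For $\xi'\in\Xi$, the character $\xi'/\xi$ corresponds to some $c'\in E^d$. If $\xi'$ is $J(\A)$-conjugate to $\xi$, then the locus $c=c'$ is a $J_\xi$-torsor by Lemma \ref{locus}(2), and it has points at all places. An isomorphism between two such torsors is right translation by an element of $J(E)$, which then conjugates the two characters. So (C2) gives the claim.

(3) Let $f$ be $K$-invariant and supported in $J(E)\Omega$, with $\Omega$ compact. We have $f=\sum_{\xi\in\Xi}f_\xi$, and $f_\xi(\gamma g)=f_{\xi^\gamma}(g)$ for $\gamma\in J(E)$. Moreover,
\begin{equation}\label{finite}
f_\xi(g)=0\quad\text{unless $\xi$ is trivial on }N'(\A)\cap gKg^{-1}.
\end{equation}
As $g$ ranges over $\Omega$, this leaves a finite set $\Xi_0$ of characters. Hence $f_\xi$ is supported on the sets $N'(\A)\gamma\Omega$ with $\xi^\gamma\in\Xi_0$. So it has compact support modulo $J_\xi(E)$, and it vanishes for $\xi$ outside finitely many orbits.

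The induced representation is the space of smooth compactly supported functions $\phi$ on $J_\xi(E)\backslash J(\A)$ that transform by $\xi$. For such $\phi$, the sum $\sum_{\gamma\in J_\xi(E)\backslash J(E)}\phi(\gamma g)$ is locally finite, and its terms are its Fourier components. This gives the inverse map.
\end{proof}

\subsection{Termination}
Let $r(\delta)$ be the dimension of the maximal reductive quotient of $J^0_{\overline E}$. For a split unipotent group $X$, put $X_1=X$, and let $X_{i+1}$ be the closed subgroup generated by $[X,X_i]$ and the $p$-th powers in $X_i$. These subgroups are split, by Section \ref{groups}. The number $c(X)$ of nontrivial terms depends only on the abstract group of separable points of $X$. It does not increase on passing to subgroups. Put $c(\delta)=c(U/N)$. Neither $r$ nor $c$ changes when $J$ is replaced by $J^{[m]}$.

\begin{prop}\label{terminate}
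Suppose $\delta$ is not a Jacobi datum. After replacing $J$ by some $J^{[m]}$, there is an isotropic $N'$ such that every $\delta_\xi$ either is a Jacobi datum or has lexicographically smaller $(r,c)$.
\end{prop}
\begin{proof}
For any choice of $N'$ we have $r(\delta_\xi)\le r(\delta)$. Suppose equality holds. We may assume $J_\xi\subset J$. Then $J_\xi^0$ surjects onto the geometric reductive quotient of $J^0$. So the largest split unipotent normal subgroup $U_\xi$ of $J_\xi$ lies in the geometric unipotent radical of $J$. Its conjugates by the separable points of $J$ generate a normal unipotent $E$-subgroup, which is split. Therefore
\begin{equation}\label{radical}
r(\delta_\xi)=r(\delta)\quad\Longrightarrow\quad U_\xi\subset U.
\end{equation}

Put $X=U/N$ and $c=c(\delta)$. First let $c\ge2$. Then $X_c$ is a central vector group, and $\eta([x,y])$ is a bimultiplicative phase on $X\times X_c$ killed by $p$. By Proposition \ref{linear}, its left kernel is a closed subgroup of some $X^{[m]}$. This subgroup contains all commutators and $p$-th powers of local points, so it contains $(X^{[m]})_2$. Thus $(X^{[m]})_c$ lies both in the left kernel and in $(X_c)^{[m]}$. Its preimage $N'$ in $J^{[m]}$ is therefore isotropic, and $c(U^{[m]}/N')=c-1$. By \eqref{radical}, the pair $(r,c)$ decreases.

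If $c=0$ the datum is Jacobi, so let $c=1$. Then $X$ is a vector group. By Proposition \ref{linear} we may assume that the radical of the pairing is a smooth subgroup $A\subset X$. Let $N'$ be the preimage of the largest split subgroup $A_s$ of $A$. It is isotropic, and $U\subset J_\xi$ for every $\xi$. If $r$ does not decrease, then $U_\xi=U$ by \eqref{radical}. The new radical is $(A/A_s)(E_v)$, which is compact. So $\delta_\xi$ is a Jacobi datum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Start from $(H,1,1)$ and apply Proposition \ref{step} repeatedly, with the choices of Proposition \ref{terminate}. Well-founded induction on $(r,c)$ gives a decomposition indexed by Jacobi data. The groups $N$ increase at each step, so the composite of the Fourier coefficient maps is $f\mapsto f_\delta$. The composite of their inverses is the stated sum.
\end{proof}

\section{Jacobi data}\label{jacobi}
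Throughout this section, $\delta=(J,N,\eta)$ is a Jacobi datum. A representation is \emph{over $\eta$} if $N$ acts on it by $\eta$. Fix a place $v_0$ at which a maximal torus of $J$ splits, and write $E_0=E_{v_0}$.

\subsection{Some preliminary facts}
We use the following results on reductive groups over function fields.
\begin{enumerate}
\item[(R1)] For an isotropic, simply connected, absolutely almost simple group over a local or global field, every proper normal subgroup of the group of rational points is central \cite{Ti,Gi}.
\item[(R2)] Consider a topological central extension by $U(1)$, either of the local points of such a group when it is split, or of its adelic points with a splitting over the rational points. It comes from a finite central extension \cite{Mo2,PR}.
\item[(R3)] The smooth representations of a finite central extension of a local reductive group form a product of blocks. Finitely many blocks have vectors fixed by a given compact open subgroup. The center of each block is a finitely generated algebra. A finitely generated representation killed by an ideal of finite codimension in the center is admissible \cite{Be}.
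\item[(R4)] Fix a level on a finite central extension of an adelic semisimple group, split over the rational points. The cuspidal functions of that level form a finite-dimensional space. So do the automorphic functions killed by a given ideal of finite codimension in the center at one place. See \cite{Ha}, \cite[Section 5]{BJ}, and \cite[Chapter I]{MW} for covers.
\end{enumerate}

Let $V\supset U$ be the unipotent radical of $J^0$ over $E$. Then $V/U$ is wound and $Q=J^0/V$ is pseudo-reductive. Let $T$ be the maximal central torus of $Q$. By the structure theory of \cite{CGP}, in the form of \cite[Section 2.3]{Co}, there is a homomorphism $D=\prod D_i\to Q$ with central kernel whose image is the derived group. For each $i$ there are a simply connected absolutely almost simple group $R_i$ over a finite extension $E_i$, and a homomorphism $D_i\to\Res_{E_i/E}R_i$. This homomorphism is a homeomorphism on rational, local and adelic points, and it matches maximal split tori up to isogeny. For $p>3$ it is an isomorphism.

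Write $D=D'\times D''$, where $D'$ collects the factors with $R_i$ isotropic. Let $R$ be the product of the corresponding groups $\Res_{E_i/E}R_i$. We identify the points of $D'$ and $R$. Let $J_1$, $J'$ and $J''$ be the pullbacks of $J^0\to Q$ to $D\times T$, $D'$ and $D''\times T$. Let $\iota:J_1\to J$ be the natural map.

\begin{lem}\label{structure}
\begin{enumerate}
\item For $L=E$ or $E_v$, the group $J'(L)$ surjects onto $R(L)$, and it is generated by $V(L)$ and the points of $L$-split tori. The same holds for $J_1(E_0)\to(D\times T)(E_0)$. Also $J'(\A)/V(\A)=R(\A)$.
\item The subgroup $\iota J_1(E_0)$ is closed, normal and cocompact in $J(E_0)$.
\item If $T$ is anisotropic, then $J(\A)=J(E)\,\iota J'(\A)\,\Omega$ for a compact set $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (R1), the groups $R(L)$ and $(D\times T)(E_0)$ are generated by points of split tori. Tori lift through extensions by connected unipotent groups. The adelic statement follows from Lang's theorem.

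(2) The image of $D(E_0)$ in $Q(E_0)$ is the subgroup generated by all the $U_Q(\lambda)(E_0)$. This gives normality. Let $S$ be a split maximal torus of $Q_{E_0}$. By the Bruhat decomposition \cite[C.2]{CGP}, $Q(E_0)$ is the product of this image and $Z_Q(S)(E_0)$. The commutative group $Z_Q(S)$ contains no $\Ga$, and commutative extensions of $\Ga$ by tori split. So $Z_Q(S)/S$ is wound and $S(E_0)$ is cocompact in $Z_Q(S)(E_0)$. Finally, $S$ is an isogenous image of a split torus of $(D\times T)_{E_0}$. Thus the image of $(D\times T)(E_0)$ is cocompact in $Q(E_0)$. By (1) it lies in the open subgroup $J^0(E_0)/V(E_0)$, and (2) follows.

(3) By (C1) and (2), $J(\A)=J(E)\,\iota(J''(\A)J'(\A))\,\Omega_1$ with $\Omega_1$ compact. By (C3), $J''(\A)=J''(E)\Omega_2$ with $\Omega_2$ compact. Since $\Omega_2$ normalizes $J'(\A)$, we can take $\Omega=\iota(\Omega_2)\Omega_1$.
\end{proof}

\subsection{Representations of the unipotent radical}
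By Proposition \ref{linear}, the map from $W(E_v)$ to its dual group defined by the pairing comes from a homomorphism of algebraic groups. So its image is closed. Its kernel is compact by hypothesis. Hence \emph{this map is proper}.

\begin{lem}\label{discrete}
Every smooth representation of $V(E_v)$ over $\eta$ is a direct sum of irreducible admissible unitary representations. Only finitely many of these have vectors fixed by a given compact open subgroup.
\end{lem}
\begin{proof}
Consider a function on $U(E_v)$ that transforms by $\eta$ and is bi-invariant under a compact open subgroup. It is supported on the elements that pair trivially with that subgroup. By properness, these form a compact set modulo $N(E_v)$. Since $V(E_v)/U(E_v)$ is compact, the representations $\ind_{KN(E_v)}^{V(E_v)}\eta$ are admissible, for $K$ small. They are also unitary and cyclic, hence semisimple of finite length. Every smooth representation over $\eta$ is a quotient of a sum of them.
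\end{proof}

Let $S$ be a split torus mapping to $J_{E_v}$, and $\lambda$ a cocharacter of $S$ with the same centralizer $V_0$ in $V$. Put $V_\pm=U_V(\pm\lambda)$. Then $V=V_-V_0V_+$. Since $V/U$ is wound, $V_\pm\subset U$. There is a corresponding decomposition $W=W_-\times W_0\times W_+$.

\begin{lem}\label{polar}
\begin{enumerate}
\item Taking $V_+(E_v)$-coinvariants is an equivalence from smooth representations of $V(E_v)$ over $\eta$ to those of $V_0(E_v)$ over $\eta$. Each of the former extends functorially to a smooth representation of $V(E_v)\rtimes S(E_v)$.
\item If $\lambda$ is defined over $E$, the constant term along $V_+$ is injective on $\cS(V,N,\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
By invariance and contraction, $\eta$ is trivial on $V_+\cap N$, and $W_\pm$ is orthogonal to $W_0W_\pm$. The radical is compact and stable under $\lambda$, so it meets $W_\pm(E_v)$ trivially. The map from $W_-(E_v)$ to the dual of $W_+(E_v)$ is therefore injective with dense image. It is proper, so it is an isomorphism.

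Let $\eta_+$ be the extension of $\eta$ to the normal subgroup $V_+N$ that is trivial on $V_+$. We have just shown that $W_-(E_v)$ acts simply transitively on the extensions of $\eta$, and that the orbit map is a homeomorphism. The stabilizer of $\eta_+$ is $V_0V_+N$. By the sheaf description in Lemma \ref{mackey}, every representation over $\eta$ is canonically induced from its $V_+(E_v)$-coinvariants. In this model, $t\in S(E_v)$ acts by $\phi(u)\mapsto\phi(t^{-1}ut)$. This proves (1).

For (2), let $\xi$ be an automorphic extension of $\eta$ to $V_+N$. The regular locus $\{x\in W_-:\eta_+^x=\xi\}$ has exactly one point at each place. It is a rational point by Lemma \ref{locus}. So every Fourier coefficient along $V_+N$ is a left translate of the constant term.
\end{proof}

Let $(\cG,\mathcal V)$ be either $(J_1(E_0),V(E_0))$ or $(J'(\A),V(\A))$. Let $\omega$ be an irreducible admissible unitary representation of $\mathcal V$ over $\eta$. Let $\cG_\omega$ be the group of pairs $(g,I)$, where $g\in\cG$ and $I$ is a unitary operator with $I\omega(u)I^{-1}=\omega(gug^{-1})$. The pairs $(u,\omega(u))$ form a normal subgroup, which we identify with $\mathcal V$.

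\begin{lem}\label{weil}
The group $\cG_\omega/\mathcal V$ is a topological central extension of $\cG/\mathcal V$ by $U(1)$. Each vector of $\omega$ is fixed by a lift to $\cG_\omega$ of an open subgroup of $\cG$.
\end{lem}
\begin{proof}
The stabilizer of the class of $\omega$ is the stabilizer of its distribution character, so it is closed. By Lemma \ref{polar}(1) it contains the points of all local split tori. By Lemma \ref{structure}(1) it is all of $\cG$.

Let $K\subset\cG$ be a small compact open subgroup. Finitely many elements of the Hecke algebra of $\mathcal V$ span $\operatorname{End}(\omega^{K\cap\mathcal V})$. An open subgroup of $K$ fixes all of them under conjugation, so its lifts act on $\omega^{K\cap\mathcal V}$ by scalars. Normalizing these scalars to be $1$ gives a splitting. The splittings for different $K$ agree near the identity, and they define the topology.
\end{proof}

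\subsection{Theta decomposition}
By (C3), $\cS(V,N,\eta)$ is admissible. So it equals $\bigoplus_\omega M_\omega\otimes\omega$, where $M_\omega=\Hom_{V(E)}(\omega,\mathbb C)$ is finite-dimensional. For each $\omega$ that occurs, let $\widetilde R_\omega$ be the extension of $R(\A)$ given by Lemma \ref{weil}.

The group $R(E)=J'(E)/V(E)$ acts projectively on $M_\omega$. Each simple factor of $R(E)$ contains an infinite abelian group of exponent $p$, and such a group does not embed in $\mathrm{PGL}(M_\omega)$. By (R1), the projective action is trivial. The lifts that fix $M_\omega$ pointwise therefore split $\widetilde R_\omega$ over $R(E)$. By (R2), $\widetilde R_\omega$ comes from a finite cover. The preimages of the different factors of $R$ commute, since their local groups are perfect. So (R4) applies to $\widetilde R_\omega$, one factor at a time.

Let $\cS_\omega$ be the space of smooth compactly supported functions on $R(E)\backslash\widetilde R_\omega$ on which $t\in U(1)$ acts by $t^{-1}$.

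\begin{prop}\label{theta}
There is an isomorphism of $J'(\A)$-representations
$$\bigoplus_\omega M_\omega\otimes\omega\otimes\cS_\omega\simeq\cS(J',N,\eta),\qquad\ell\otimes w\otimes\phi\longmapsto\big(g\mapsto\ell(Iw)\,\phi(g,I)\big).$$
Let $\lambda$ be a cocharacter of $J'$ over $E$, and $P$ the parabolic subgroup of $R$ that it defines. Then $CT_\lambda f=0$ if and only if all components $\phi$ of $f$ have zero constant term along $P$.
\end{prop}
\begin{proof}
Choose a basis $\ell_i$ of each $M_\omega$. For $f$ on the right, expand
$$f(ug)=\sum_{\omega,i}\ell_i(\omega(u)w_i(g)),\qquad u\in V(\A).$$
The function $(g,I)\mapsto I^{-1}w_i(g)$ is left invariant under $V(\A)$ and under the lift of $J'(E)$. If $f$ is $K$-invariant, it takes values in the finite-dimensional space $\omega^{K\cap V(\A)}$, which vanishes for all but finitely many $\omega$. Its coordinates lie in $\cS_\omega$. By Lemma \ref{weil}, their level depends only on $K$. This defines the inverse map.

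The group $U'=U_{J'}(\lambda)$ is, on points, an extension of the unipotent radical of $P$ by $V_+$. A lift of $u\in U'(E_v)$ acts on the $V_+(E_v)$-coinvariants of $\omega$. There it commutes with $V_0(E_v)$, because $[U',V_0]\subset V_+$. It also commutes with $V$ at the other places. By Lemma \ref{polar}(1) and Schur's lemma, it is a scalar. Let $s(u)$ be the lift for which the scalar is $1$.

Let $\ell_+$ be the average of $\ell$ over $V_+(E)\backslash V_+(\A)$. Each $s(u)$ fixes $\ell_+$, and $\ell_+\neq0$ for $\ell\ne0$ by Lemma \ref{polar}(2). So $s$ extends to a continuous splitting over $U'(\A)$ fixing all $\ell_+$. It is equivariant for conjugation by each $\lambda(E_v^*)$. By contraction there is only one such splitting, so $s$ induces the canonical lift of the unipotent radical of $P$ \cite[Appendix I]{MW}. Hence $CT_\lambda$ sends $\ell\otimes w\otimes\phi$ to
$$g\longmapsto\ell_+(Iw)\,CT_P\phi(g,I).$$
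Replace $g$ by $ug$ with $u\in V(\A)$. Lemma \ref{polar}(2) then separates the terms, which proves the last assertion.
\end{proof}

\subsection{Irreducible representations}
\begin{prop}\label{local}
Let $\tau$ be an irreducible smooth representation of $J(\A)$ over $\eta$, or the space of smooth vectors of an irreducible unitary one. The center of each block of representations of $J_1(E_0)$ over $\eta$ acts on $\tau$ through a finite-dimensional quotient. Every vector of $\tau$ generates an admissible representation of $J(E_0)$.
\end{prop}
\begin{proof}
By Lemmas \ref{discrete} and \ref{weil}, a representation of $J_1(E_0)$ over $\eta$ is a sum $\bigoplus\omega\otimes\sigma_\omega$, where $\sigma_\omega$ is a representation of a central extension of $(D\times T)(E_0)$. This extension splits over $T(E_0)$ by Lemma \ref{polar}(1). The lift of $T(E_0)$ is central, because $D(E_0)$ is perfect. By (R2), the conclusions of (R3) hold for this category. They also hold for $\cG_1=\iota J_1(E_0)$, since the kernel of $\iota$ on $E_0$-points is finite and central.

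The group $J(E_0)$ acts by conjugation on the direct sum of the centers of the blocks, and $\cG_1$ acts trivially. An element of the center of a block is determined by its convolution with the idempotent of a small compact open subgroup. That convolution is locally constant and compactly supported modulo $N(E_0)$, so the element has open stabilizer. By Lemma \ref{structure}(2) its orbit is finite. It is therefore a root of a monic polynomial with $J(E_0)$-invariant coefficients.

These coefficients commute with $J(\A)$, so they act on $\tau$ by scalars, by Schur's lemma. Since the center of a block is finitely generated, the first assertion follows. By cocompactness, the $J(E_0)$-span of a vector is finitely generated over $\cG_1$. It is therefore admissible, by (R3).
\end{proof}

Let $L^2(\delta)$ be the Hilbert completion of $\cS(\delta)$.

\begin{prop}\label{harder}
\begin{enumerate}
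\item The representation $\cS_{cusp}(\delta)$ is admissible. It is zero if $T$ is isotropic.
\item Every irreducible subrepresentation of $\cS(\delta)$ is contained in $\cS_{cusp}(\delta)$.
\item Every irreducible unitary representation has finite multiplicity in $L^2(\delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $T$ is isotropic, lift a nontrivial cocharacter of $T$ to a cocharacter $\lambda$ of $J$. Then $U_J(\lambda)=V_+$, and $CT_\lambda$ is injective by Lemma \ref{polar}(2).

Let $T$ be anisotropic, and fix $K$. By Lemma \ref{structure}(3), a $K$-invariant $f$ is determined by finitely many functions $g\mapsto f(\iota(g)g_j)$ on $J'(\A)$. The expansion in Proposition \ref{theta} and its compatibility with constant terms do not use compactness of supports. So $f$ is determined by finitely many automorphic functions $\phi$ on covers $\widetilde R_\omega$, where the covers and the levels depend only on $K$. The map $\iota:J'\to J^0$ has central kernel and normal image, so it identifies $U_{J'}(\lambda)$ with $U_J(\iota\lambda)$. Hence the $\phi$ are cuspidal when $f$ is. Now apply (R4).

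(2) Let $f$ lie in an irreducible subrepresentation, and let $\lambda$ be nontrivial. By Proposition \ref{local}, $f$ generates an admissible representation $\rho$ of $J(E_0)$. Embed $J$ in $\mathrm{GL}_d$ with $\lambda$ diagonal, and put $a=\lambda(\varpi)$ for a uniformizer $\varpi$ of $E_0$. The intersection $K_0$ of $J(E_0)$ with a deep principal congruence subgroup fixes $f$. It has an Iwahori factorization with respect to $\lambda$, by \cite[Proposition 2.1.8]{CGP}.

We now use Jacquet's argument. For $w\in\rho^{K_0}$, the $K_0$-average of $aw$ equals its average over $K_0\cap U_J(\lambda)$. So the image of $\rho^{K_0}$ in the $U_J(\lambda)(E_0)$-coinvariants is a finite-dimensional space on which $a$ acts invertibly. The sequence $CT_\lambda f(a^m)$, $m\in\mathbb Z$, therefore satisfies a linear recurrence.

This sequence vanishes for $m\ll0$. Indeed, if $u$ ranges over a compact subset of $U_J(\lambda)(\A)$, then $a^{-m}ua^m$ stays bounded as $m\to-\infty$. On the other hand, $a^m$ leaves every compact subset of $J(E)\backslash J(\A)$, because its images in $\mathrm{GL}_d(\A)$ define pairwise non-isomorphic vector bundles. So $CT_\lambda f(1)=0$. Applying this to the translates of $f$ gives $CT_\lambda f=0$.

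(3) Fix $\tau$ and a nonzero $K$-invariant vector in it. An embedding of $\tau$ is determined by the image $f$ of that vector. Suppose $T$ is anisotropic. By Proposition \ref{local}, the components $\phi$ from (1) are killed by ideals of finite codimension in the centers at $v_0$, and these ideals do not depend on the embedding. So (R4) applies.

Suppose $T$ is isotropic. We show that there is no embedding. Since $J^0(E)$ has finite index in $J(E)$, restriction of functions would give a nonzero $J_1(E_0)$-map from the smooth vectors of $\tau$ to $L^2(J^0(E)\backslash J^0(\A))$. Choose an $E$-character $\chi$ of $Q$ and $t\in T(E_0)$ with $|\chi(t)|\ne1$. On a block, $1\otimes\sigma_\omega(t)$ is a unitary element of the center. On each vector it acts as translation by a lift of $t$, composed with an element of the group algebra of $V(E_0)$. So it shifts the level sets of $|\chi|$, and it has no square-integrable eigenvector. This contradicts Proposition \ref{local}.
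\end{proof}

\section{Proofs of the main theorems}\label{proofs}
\subsection{The discrete spectrum}
We need a simple lemma.

\begin{lem}\label{hf}
For any datum $\delta$, every Hecke-finite element of $\cS(\delta)$ lies in a sum of irreducible subrepresentations.
\end{lem}
\begin{proof}
By unitarity, a finite-dimensional Hecke submodule of $\cS(\delta)^K$ is a sum of simple ones. Let $M$ be simple and let $\pi$ be the representation that it generates, so that $\pi^K=M$. A proper subrepresentation of $\pi$ has no $K$-fixed vectors. It is then orthogonal to $M$, hence to $\pi$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
Part (2) follows from Proposition \ref{harder} and Lemma \ref{hf}.

The representation $\cS_{cusp}(\delta)$ is admissible and unitary. So it is semisimple and has an orthogonal complement in $\cS(\delta)$. By Proposition \ref{harder}(2), the complement has no irreducible subrepresentation. By Lemma \ref{mackey}, each step of the induction from $J(\A)$ to $H(\A)$ preserves the lattice of subrepresentations. This proves (3).

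We prove (4) for all data, by induction on $(r,c)$. For Jacobi data it is Proposition \ref{harder}. Otherwise use the decomposition of Proposition \ref{step}(3). Suppose an irreducible $\pi$ embeds in $\ind\cS(\delta_\xi)$. By Lemma \ref{mackey}, $\pi$ determines the $J(\A)$-orbit of $\xi$. By Proposition \ref{step}(2), this leaves finitely many summands. In each of them, $\pi$ is induced from its $(N'(\A),\xi)$-coinvariants, which are irreducible and have the same multiplicity in $\cS(\delta_\xi)$. That multiplicity is finite by induction.

By Parseval's identity, $L^2(\delta)$ is the Hilbert sum of the representations unitarily induced from the $L^2(\delta_\xi)$. The same argument applies, with Mackey's imprimitivity theorem \cite{Ma} in place of Lemma \ref{mackey}.
\end{proof}

\subsection{Hecke-finite functions on nilpotent extensions}
\begin{proof}[Proof of Theorem \ref{thick}(1) and (3)]
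Part (1) is Proposition \ref{greenberg}. Decompose each $\cS_{cusp}(\delta)$ into irreducibles $\tau$. By Lemma \ref{hf} and Theorem \ref{main}(3), $\cS_{HF}^K$ is the direct sum of those modules $(\ind\tau)^K$ that are finite-dimensional. So it is a semisimple direct summand.

Fix $g\in H(\A)$. Apply \eqref{finite} at each step of the decomposition. This gives a finite set of pairs $(\delta,\gamma)$ such that $f(g)=\sum f_\delta(\gamma g)$ for all $K$-invariant $f$. Suppose some element of $(\ind\tau)^K$ is nonzero at $g$. Then, for one of these pairs, $\tau\subset\cS_{cusp}(\delta)$ has a nonzero vector fixed by $J(\A)\cap\gamma gK(\gamma g)^{-1}$. By Theorem \ref{main}(2), only finitely many summands $\tau$ have this property. Hence all but finitely many summands of $\cS_{HF}^K$ vanish on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}(2)]
As in \cite[Proposition 8.23]{La}, we use that a constant term has support bounded in one direction. Let $M$ be a finite-dimensional Hecke submodule, and let $P$ be a proper standard parabolic subgroup, defined by a cocharacter $\lambda$. Let $e$ generate the top exterior power of $\operatorname{Lie}U_P$ inside the exterior algebra of $\operatorname{Lie}G$. It spans the space of highest $\lambda$-weight. Put $h(g)=\|\bar g^{-1}e\|$, where $\bar g\in G(\A)$ is the reduction of $g$ and $\|\cdot\|$ is the product of the local sup norms.

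The function $h$ is left $U_P(\A_C)$-invariant and takes values in $p^{\mathbb Z}$. It is bounded below by a positive constant on the support of $M$, hence also on the support of $CT_P(M)$. If $CT_P(M)\ne0$, choose $f\in M$ and $g$ with $CT_Pf(g)\ne0$ and $h(g)$ minimal. Then choose $v$ such that $K_v=G(\widehat\cO_{C,v})$ is a direct factor of $K$ and contains $g_v$. We may assume $g_v=1$. Let $\varpi\in\widehat\cO_{C,v}$ lift a uniformizer, put $a=\lambda(\varpi)^{-1}$, and define $f'\in M$ by $f'(x)=\int_{K_v}f(xka^{-1})\,dk$. Then
$$CT_Pf'(ga)=\int_{K_v}CT_Pf(g\,aka^{-1})\,dk.$$

Since $e$ has the highest weight, $h(g\,aka^{-1})\le h(g)$. Equality holds exactly when the coefficient of $e$ in $\bar k^{-1}e$ is a unit. By the Bruhat decomposition, this means that $k$ lies in the big cell $U_P(\widehat\cO_{C,v})P^-(\widehat\cO_{C,v})$. For such $k$ we have $aka^{-1}\in U_P(\A_C)K_v$, and the integrand equals $CT_Pf(g)$. For the other $k$ the integrand vanishes, by minimality. So $CT_Pf'(ga)\ne0$, although $h(ga)<h(g)$. This is a contradiction.
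\end{proof}

\begin{thebibliography}{CGP}
\bibitem[Be]{Be} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.
\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[BS]{BS} A. Bertapelle and T. Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.
\bibitem[BJ]{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic representations}, Proc. Sympos. Pure Math. 33, part 1, 1979.
\bibitem[Bo]{Bo} M. Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. 16 (2010).
\bibitem[BK]{BK} A. Braverman and D. Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, arXiv:2112.08139.
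\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan and A. Polishchuk, \emph{Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.
\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
\bibitem[Co]{Co} B. Conrad, \emph{Finiteness theorems for algebraic groups over function fields}, Compos. Math. 148 (2012).
\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[Du]{Du} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982).
\bibitem[Gi]{Gi} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, S\'em. Bourbaki 983, Ast\'erisque 326 (2009).
\bibitem[Ha]{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).
\bibitem[Ik]{Ik} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994).
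\bibitem[Ka]{Ka} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, in Algebraic and topological theories, Kinokuniya, 1986.
\bibitem[La]{La} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).
\bibitem[Ma]{Ma} G. Mackey, \emph{Unitary representations of group extensions I}, Acta Math. 99 (1958).
\bibitem[Mi]{Mi} J. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[Mo1]{Mo1} C. Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. 82 (1965).
\bibitem[Mo2]{Mo2} C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).
\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984).
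\bibitem[PR]{PR} G. Prasad and A. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).
\bibitem[Ti]{Ti} J. Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. 80 (1964).
\bibitem[W]{W} K. F. Wong, \emph{Automorphic functions for square-zero extensions of curves over finite fields}, arXiv:2608.02514.
\end{thebibliography}
\end{document}
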